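\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\SA}{\mathbf{S}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\op}[1]{\overline{#1}}
\newcommand{\statement}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\eop}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{A Short Proof of Coherence for\\ Star-Autonomous Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Do\v sen and Petri\'c proved that arrows of the free
star-autonomous category are determined by their Kelly--Mac Lane
graphs when the source and the target are isomorphic to
constant-free formulae or to units. We give a short proof of this
theorem, which presupposes only Mac Lane's coherence for symmetric
monoidal categories. All the connectives and constants are handled
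by the same two operations on arrows, and one commutation law for
these operations serves both to eliminate cuts and to compare
cut-free forms.
\end{abstract}

\noindent{\it Keywords}: star-autonomous categories, linearly
distributive categories, categorial coherence, cut elimination

\section{Introduction}

Kelly and Mac Lane showed in \cite{KML71} that two canonical arrows
of a symmetric monoidal closed category are equal if they link the
occurrences of letters in the same way, subject to a restriction on
the unit object. Do\v sen and Petri\'c obtained in \cite{DP06} the
corresponding theorem for the star-autonomous categories of
\cite{Barr79}, taken in the equivalent form of symmetric linearly
distributive categories with negation \cite{CS97}. Their theorem,
called $\SA^c$ Coherence, concerns the free category $\SA$ of this
kind. It says that parallel arrows with the same links are equal,
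provided the source and the target are each isomorphic to $\top$, to
$\bot$, or to a formula in which neither constant occurs.

The proof in \cite{DP06} rests on coherence theorems for two
categories without units, proved in \cite{DP04} and \cite{DP05}, on
a cut-elimination theorem, and on a conservativeness theorem whose
proof is completed in \cite{DP07}. Another route goes through proof
nets: see \cite{Blute93} and \cite{HS16} for the case without units,
and \cite{BCST96}, \cite{LS06} and \cite{H12} for the case with
units. The last three papers describe all the arrows of the free
category, and so prove more. This route requires a correctness
criterion, a sequentialization theorem, and a proof that nets make a
free category. If nets are replaced by sequent derivations, one
must still translate between the category and the calculus, and
verify the cut reductions and the permutations of rules as equations
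between arrows.

Our purpose is to prove $\SA^c$ Coherence directly from the
equations of $\SA$. The plan is that of Kelly and Mac Lane, which
goes back to Lambek \cite{L68}: bring arrows into cut-free form, and
then split them as their links dictate. Three things make it short.
First, the rules of inference are operations on the arrows of $\SA$,
so there is no second system with equations of its own. Second,
formulae carry a sign for source or target, and this turns $\wedge$,
$\vee$, $\top$, $\bot$ and $\neg$ into instances of one connective
with two rules. Negation need not be made strictly involutive, no
category without units intervenes, and one commutation law replaces
the lists of permutations. Third, the only graph-theoretical fact
needed is that links connect the formulae of a sequent. We never
search for a formula at which to split, because one of the two
arrows being compared supplies it.

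The devices we use are known. Arrows are read as sequents in the
polycategories of \cite{Sz75} and \cite{CS97}, and our
Associativity Lemma, which we prove for completeness, is from the
latter paper. Signs and the uniform notation come from \cite{Sm68};
for signs in polycategories see \cite{Hy02} and \cite{Sh21}. The
division into positive and negative formulae is that of \cite{A92},
and connectives are described by universal arrows in \cite{CS97} and
\cite{BZ20}. Induction on the size of a cut is familiar in logics
without contraction. The arguments closest to ours are those for
symmetric monoidal closed categories in \cite{KML71} and
\cite{PZ24}; our Splitting Lemma is the counterpart of Propositions
7.6 and 7.8 of the former, and of the two splitting propositions of
the latter. What we contribute is the simplification obtained by
combining these devices.

Sections 2 and 3 recall the category $\SA$ and its graphs. Section 4
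introduces the rules, Section 5 shows that they produce every arrow,
and Section 6 proves coherence.

\section{The category $\SA$}

The objects of $\SA$ are the formulae built from a set of letters
$p,q,\ldots$ with $\top$, $\bot$, $\neg$, $\wedge$ and $\vee$. We
write $f\colon A\vdash B$ for an arrow from $A$ to $B$. The category
has two symmetric monoidal structures, $(\wedge,\top)$ and
$(\vee,\bot)$. Its arrows are generated under $\circ$, $\wedge$ and
$\vee$ by the identities, by the associativity, symmetry and unit
isomorphisms of these structures, and by
\begin{gather*}
d_{A,B,C}\colon A\wedge(B\vee C)\vdash(A\wedge B)\vee C,\\
\tau_A\colon\top\vdash\neg A\vee A,\qquad
\gamma_A\colon A\wedge\neg A\vdash\bot .
\end{gather*}

The one result we take for granted is Mac Lane's theorem
\cite{ML63}. In a symmetric monoidal category, consider two products
of the same finite indexed family of objects, which may differ in
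order, bracketing and inserted units. They are related by a natural
isomorphism built from associativity, symmetry and unit isomorphisms
so as to respect the indices, and this isomorphism does not depend
on how it is built. We call it \emph{canonical}, and we omit
canonical isomorphisms from equations.

Composing $d_{C,B,A}$, $\tau_A$ and $\gamma_A$ with symmetries gives
\begin{gather*}
d^R_{A,B,C}\colon(A\vee B)\wedge C\vdash A\vee(B\wedge C),\\
\tau'_A\colon\top\vdash A\vee\neg A,\qquad
\gamma'_A\colon\neg A\wedge A\vdash\bot .
\end{gather*}
Besides the equations of the two symmetric monoidal structures and
the naturality of $d$, the equations of $\SA$ are the following:
\[
\begin{array}{ll}
(d\top) & d_{\top,B,C}=\mj_{B\vee C},\\[.7ex]
(d\bot) & d_{A,B,\bot}=\mj_{A\wedge B},\\[.7ex]
(d\wedge) & d_{A\wedge B,C,D}=d_{A,B\wedge C,D}\circ(\mj_A\wedge d_{B,C,D}),\\[.7ex]
(d\vee) & d_{A,B,C\vee D}=(d_{A,B,C}\vee\mj_D)\circ d_{A,B\vee C,D},\\[.7ex]
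(dd\wedge) & d^R_{A\wedge B,C,D}\circ(d_{A,B,C}\wedge\mj_D)
   =d_{A,B,C\wedge D}\circ(\mj_A\wedge d^R_{B,C,D}),\\[.7ex]
(dd\vee) & (\mj_A\vee d_{B,C,D})\circ d^R_{A,B,C\vee D}
   =(d^R_{A,B,C}\vee\mj_D)\circ d_{A\vee B,C,D},\\[.7ex]
(\gamma\tau) & (\gamma_A\vee\mj_A)\circ d_{A,\neg A,A}\circ(\mj_A\wedge\tau_A)=\mj_A,\\[.7ex]
(\gamma'\tau') & (\gamma'_A\vee\mj_{\neg A})\circ d_{\neg A,A,\neg A}\circ
   (\mj_{\neg A}\wedge\tau'_A)=\mj_{\neg A}.
\end{array}
\]
This is the category $\SA$ of \cite{DP06} (Section 5). There the
arrows $\mj_A\wedge\tau_B$ and $\gamma_B\vee\mj_A$ are primitive,
under the names $\Delta$ and $\Sigma$, and $\tau$ and $\gamma$ are
defined from them.

\section{The category $\Br$}

The objects of $\Br$ are the finite ordinals. An arrow $m\vdash n$
is a partition of the disjoint union of $m$ and $n$ into two-element
sets, called \emph{links}. Arrows are composed by following paths of
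links through the middle ordinal and discarding closed loops.

The functor $G$ from $\SA$ to $\Br$ sends a formula to the number of
occurrences of letters in it, so the links of $Gf$ pair off the
occurrences of letters in the source and target of $f$. We call them
the \emph{links of $f$}. The identities, the canonical isomorphisms
and $d$ link each occurrence in the source with the corresponding
one in the target. The arrows $\tau_A$ and $\gamma_A$ link
corresponding occurrences in the two copies of $A$. The links of
$f\wedge g$ and of $f\vee g$ are those of $f$ and $g$ side by side.
The two sides of each equation of \S 2 have the same links, so $G$
is well defined.

\section{Sequents in $\SA$}

A \emph{signed formula} is an expression $A^s$ or $A^t$, the sign
standing for source or target. We use $X,Y$ for signed formulae, and
$\op X$ for $X$ with the other sign. A \emph{sequent} is a finite
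indexed family of signed formulae, its \emph{members}; so two
occurrences of a formula are different members. The comma denotes
disjoint union.

For a sequent $\Gamma$, let $\SA(\Gamma)$ be the set of arrows from
the conjunction of the formulae signed $s$ to the disjunction of
those signed $t$. The empty conjunction is $\top$ and the empty
disjunction is $\bot$. By Mac Lane's theorem, order and bracketing
are immaterial. We write $\mj_X\in\SA(X,\op X)$ for the identity.

An arrow can be \emph{read} in several sequents: we may replace
$(A\wedge B)^s$ by $A^s,B^s$, replace $(A\vee B)^t$ by $A^t,B^t$,
delete $\top^s$ or $\bot^t$, or do the reverse. From now on each
arrow comes with a specified sequent.

Write $f\in\SA(\Gamma,A^t)$ as $f\colon U\vdash A\vee V$, and
$g\in\SA(A^s,\Delta)$ as $g\colon U'\wedge A\vdash V'$. Their
\emph{cut} along $A$ is
\[
f\cdot g=g\cdot f=(g\vee\mj_V)\circ d_{U',A,V}\circ(\mj_{U'}\wedge f)
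\;\in\;\SA(\Gamma,\Delta).
\]
Since $d$ is natural, this does not depend on order and bracketing
within $U$, $V$, $U'$ and $V'$. If $f$ and $g$ are written instead
as $U\vdash V\vee A$ and $A\wedge U'\vdash V'$, the cut is
$(\mj_V\vee g)\circ d^R_{V,A,U'}\circ(f\wedge\mj_{U'})$. By
$(d\bot)$ and $(d\top)$ we have
\[
(\mathit{comp})\qquad
\begin{array}{ll}
f\cdot g=g\circ(\mj_{U'}\wedge f) & \mbox{if $V$ is the empty disjunction,}\\[.5ex]
f\cdot g=(g\vee\mj_V)\circ f & \mbox{if $U'$ is the empty conjunction.}
\end{array}
\]
In particular, the arrows $\mj_X$ are neutral for cut.

\statement{Associativity Lemma}{If $f$ and $h$ are cut with $g$
along two different members of the sequent of $g$, then
$(f\cdot g)\cdot h=f\cdot(g\cdot h)$.}

\pf Suppose first that the two members have different signs, say
$f\colon U\vdash A\vee V$, $g\colon U'\wedge A\vdash B\vee V'$ and
$h\colon U''\wedge B\vdash V''$. The two sides are
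\begin{gather*}
(h\vee\mj)\circ d_{U'',B,V'\vee V}\circ(\mj\wedge(g\vee\mj))\circ
(\mj\wedge d_{U',A,V})\circ(\mj\wedge f),\\
(h\vee\mj)\circ(d_{U'',B,V'}\vee\mj)\circ((\mj\wedge g)\vee\mj)\circ
d_{U''\wedge U',A,V}\circ(\mj\wedge f).
\end{gather*}
Expand $d_{U'',B,V'\vee V}$ by $(d\vee)$ and $d_{U''\wedge U',A,V}$
by $(d\wedge)$. The results agree by the naturality of $d$.

Suppose next that the members are $B^s$ and $C^s$. Let $u$ be
$\mj_{B\wedge C}$ read in $B^s,C^s,(B\wedge C)^t$, and let $g'$ be
$g$ read with the member $(B\wedge C)^s$. Then $g=u\cdot g'$ by
$(\mathit{comp})$. By the first case, the two sides are
$((f\cdot u)\cdot h)\cdot g'$ and $(f\cdot(u\cdot h))\cdot g'$, so
we may assume $g=u$. Write $f\colon U\vdash A\vee B$ and
$h\colon U'\vdash C\vee D$. By naturality, the two sides are then
those of $(dd\vee)$ preceded by $f\wedge h$.

If the members are $B^t$ and $C^t$, we reduce in the same way to
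$g=\mj_{B\vee C}$. For $f\colon A\wedge B\vdash V$ and
$h\colon C\wedge D\vdash V'$, the two sides are those of
$(dd\wedge)$ followed by $f\vee h$. \eop

The signed formulae $X$ in the following table are \emph{positive}.
Each has a list of \emph{components} $X_1,\ldots,X_n$, and an arrow
$u_X\in\SA(X,\op X_1,\ldots,\op X_n)$.
\[
\begin{array}{l|ccccc}
X & (A\wedge B)^t & (A\vee B)^s & \top^t & \bot^s & (\neg A)^t\\[.5ex]
\hline
\rule{0pt}{2.6ex}X_1,\ldots,X_n & A^t,B^t & A^s,B^s & \mbox{none} & \mbox{none} & A^s\\[.5ex]
u_X & \mj_{A\wedge B} & \mj_{A\vee B} & \mj_\top & \mj_\bot & \tau_A
\end{array}
\]
For $X$ positive we call $\op X$ \emph{negative}, and its components
are $\op X_1,\ldots,\op X_n$. Every signed formula is positive,
negative, or a signed letter.

\statement{Inversion Lemma}{For $X$ positive, $g\mapsto u_X\cdot g$
is a bijection from $\SA(\op X,\Gamma)$ to
$\SA(\op X_1,\ldots,\op X_n,\Gamma)$.}

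\pf In the first four columns the map is a change of reading, by
$(\mathit{comp})$. For the fifth, $(\gamma\tau)$ and
$(\gamma'\tau')$ say that the cuts of $\tau_A$ with
$\gamma_A\in\SA(A^s,(\neg A)^s)$ along $\neg A$ and along $A$ are
identities. By associativity, cutting with $\gamma_A$ along $A$ is
the inverse map. \eop

We can now state our \emph{rules}, in which $X$ is positive.
\begin{itemize}
\item[(I)] From no premises, obtain $\mj_p\in\SA(p^s,p^t)$.
\item[(P)] From $f_i\in\SA(\Gamma_i,X_i)$, for $1\leq i\leq n$,
obtain
\[
P_X(f_1,\ldots,f_n)=f_1\cdot(\ldots(f_n\cdot u_X)\ldots)
\in\SA(\Gamma_1,\ldots,\Gamma_n,X),
\]
where $f_i$ is cut along $X_i$. By associativity, the order of these
cuts is immaterial.
\item[(N)] From $g\in\SA(\op X_1,\ldots,\op X_n,\Gamma)$ obtain the
unique $N_X(g)\in\SA(\op X,\Gamma)$ such that $u_X\cdot N_X(g)=g$.
\end{itemize}
The member $X$ in (P), or $\op X$ in (N), is \emph{principal}. Its
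components in the premises are \emph{active}, and all other members
are \emph{parameters}.

Take an application of (P) or (N), and hold all premises but one
fixed. The conclusion is then a function $\varphi(f)$ of the
remaining premise $f$, and $\varphi$ is defined on all arrows with
the same active members, whatever their parameters. We call
$\varphi$ a \emph{step}.

\statement{Commutation Lemma}{If $\varphi$ is a step and $g$ is cut
along a parameter of $f$, then
$\varphi(f)\cdot g=\varphi(f\cdot g)$.}

\pf For (P), the step is a cut with a fixed arrow, and we apply
associativity. For (N), associativity gives
$u_X\cdot(N_X(f)\cdot g)=(u_X\cdot N_X(f))\cdot g=f\cdot g$. \eop

The links of $f\in\SA(\Gamma)$ pair off the occurrences of letters
in $\Gamma$, independently of order and bracketing. The links of a
cut are found by following paths through the cut formula, and $u_X$
links each occurrence in $X$ with its copy in
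$\op X_1,\ldots,\op X_n$. So, if we identify the occurrences of
letters in a signed formula with those in its components, we have:
\begin{itemize}
\item[](\emph{links})\quad The links of the conclusion of (P) or (N)
are those of the premises taken together.
\end{itemize}

\section{Cut elimination in $\SA$}

Call $f\in\SA(\Gamma)$ \emph{normal} when it has a
\emph{derivation}, that is, when it can be obtained by the rules
(I), (P) and (N) alone.

\statement{Cut-Elimination Theorem}{If $f\in\SA(\Gamma,X)$ and
$g\in\SA(\op X,\Delta)$ are normal, then so is $f\cdot g$.}

\pf We use induction on the \emph{size} of the cut, which is the
number of occurrences of letters, constants and connectives in
$\Gamma,X,\Delta$. Look at the last rules in derivations of $f$ and
$g$. If one of them is (I), the cut equals the other arrow.

If $X$ is a parameter of the last rule for $f$, then
$f=\varphi(f')$, where $f'$ is the premise containing $X$, and
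$f\cdot g=\varphi(f'\cdot g)$. The cut $f'\cdot g$ is smaller, since
the main symbol of the principal member is gone. So it is normal,
and hence so is $f\cdot g$. The same applies if $\op X$ is a
parameter of the last rule for $g$.

Otherwise $X$ and $\op X$ are both principal, and by symmetry we may
take $X$ to be positive. Then $f=P_X(f_1,\ldots,f_n)$ and
$g=N_X(g')$ with normal premises, and by associativity
\[
f\cdot g=f_1\cdot(\ldots(f_n\cdot(u_X\cdot g))\ldots)
=f_1\cdot(\ldots(f_n\cdot g')\ldots).
\]
Each of the $n$ cuts on the right has size at most that of
$\Gamma,X_1,\ldots,X_n,\Delta$, so the induction hypothesis applies
to them in turn. \eop

\statement{Normal Form Theorem}{For every sequent $\Gamma$, every
element of $\SA(\Gamma)$ is normal.}

\pf For $X$ positive we have
$u_X=P_X(\mj_{X_1},\ldots,\mj_{X_n})$ and $\mj_X=N_X(u_X)$. By
induction on formulae, all identities and all the arrows $u_X$ are
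normal. Hence $g\in\SA(\op X,\Gamma)$ is normal if and only if
$u_X\cdot g$ is, by cut elimination in one direction and by (N) in
the other. In particular, normality is unaffected by a change of
reading.

It therefore suffices to show that each arrow $A\vdash B$ of $\SA$
is normal in some reading, and we follow the generation of these
arrows. An associativity, symmetry or unit isomorphism has a reading
in common with an identity. (For $\wedge$, break the source into the
factors being rearranged; for $\vee$, the target. Thus the symmetry
$A\wedge B\vdash B\wedge A$ and $\mj_{B\wedge A}$ give the same
element of $\SA(A^s,B^s,(B\wedge A)^t)$.) For the other generators
we have
\[
d_{A,B,C}=u_{(B\vee C)^s}\cdot u_{(A\wedge B)^t},\qquad
\tau_A=u_{(\neg A)^t},\qquad
\gamma_A=N_{(\neg A)^t}(\mj_A),
\]
where the cut is along $B$. Finally, by $(\mathit{comp})$,
composition is a cut, and for $f\colon A\vdash C$ and
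$g\colon B\vdash D$ the arrows $f\wedge g$ and $f\vee g$ are
readings of $P_{(C\wedge D)^t}(f,g)$ and $P_{(A\vee B)^s}(f,g)$.
\eop

\section{$\SA^c$ Coherence}

The negative formulae without components are $\top^s$ and $\bot^t$.
Call a sequent \emph{proper} when neither of them is a member, or
can be reached from a member by repeatedly passing to components. If
the conclusion of a rule has a proper sequent, so do the premises.
By the Normal Form Theorem, we may argue about arbitrary arrows by
induction on their derivations.

\statement{Connectedness Lemma}{Let $\Gamma$ be proper and
$f\in\SA(\Gamma)$. The graph whose vertices are the members of
$\Gamma$, and whose edges are the links of $f$, is connected.}

\pf For (I) the graph is an edge. By (\emph{links}), the rule (P)
glues the graphs of its premises together at one vertex, and gives a
single vertex when there are no premises. The rule (N) merges the
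active vertices of its premise, and there is at least one of these
because $\Gamma$ is proper. \eop

\statement{Splitting Lemma}{Let $X$ be positive, with components
$X_1,\ldots,X_n$, let the sequent $\Gamma_1,\ldots,\Gamma_n,X$ be
proper, and let $f\in\SA(\Gamma_1,\ldots,\Gamma_n,X)$. If each link
of $f$ has both ends in one of the sequents $\Gamma_i,X_i$, then
$f=P_X(f_1,\ldots,f_n)$ for some $f_i\in\SA(\Gamma_i,X_i)$.}

\pf We use induction on a derivation of $f$. Its last rule is not
(I), since $X$ is positive. Give the colour $i$ to $X_i$, to the
members of $\Gamma_i$, and to the components of these members. By
(\emph{links}), every link of a premise has ends of the same colour.
So, by the Connectedness Lemma, in a premise that does not contain
$X$ all the members have the same colour.

If $X$ is principal, then $f=P_X(f_1,\ldots,f_n)$, and the
parameters of $f_i$ have the colour of $X_i$. Every member of
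$\Gamma_1,\ldots,\Gamma_n$ is a parameter of some premise, so the
parameters of $f_i$ are exactly $\Gamma_i$.

Otherwise the principal member lies in some $\Gamma_k$, and
$f=\varphi(f')$, where $f'$ is the premise containing $X$. Any other
premise has an active member of colour $k$, and so is entirely of
colour $k$. Hence the sequent of $f'$ differs from that of $f$ only
in that $\Gamma_k$ is replaced by some $\Gamma'_k$ of colour $k$,
which includes the active members of $f'$. The induction hypothesis
gives $f'=P_X(f_1,\ldots,f_n)$, with $f_k\in\SA(\Gamma'_k,X_k)$ and
$f_i\in\SA(\Gamma_i,X_i)$ for $i\neq k$. This exhibits $f'$ as a cut
of $f_k$ along $X_k$, which is a parameter for $\varphi$. By the
Commutation Lemma,
\[
f=P_X(f_1,\ldots,\varphi(f_k),\ldots,f_n),
\]
and $\varphi(f_k)\in\SA(\Gamma_k,X_k)$. \eop

\statement{Coherence for Proper Sequents}{If $\Gamma$ is proper and
$f,g\in\SA(\Gamma)$ have the same links, then $f=g$.}

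\pf We use induction on a derivation of $f$. If it is (I), then
$\Gamma$ is $p^s,p^t$, and a derivation of $g$ can only be (I) too.
If $f=N_X(f')$, then $g=N_X(g')$ by the Inversion Lemma. If
$f=P_X(f_1,\ldots,f_n)$ with $f_i\in\SA(\Gamma_i,X_i)$, then the
links of $f$, which are those of $g$, satisfy the hypothesis of the
Splitting Lemma. So $g=P_X(g_1,\ldots,g_n)$ with
$g_i\in\SA(\Gamma_i,X_i)$. In both cases corresponding premises have
the same links, by (\emph{links}), and they are equal by the
induction hypothesis. \eop

A formula is \emph{constant-free} when $\top$ and $\bot$ do not
occur in it. Let $\SA^c$ be the full subcategory of $\SA$ on the
objects isomorphic in $\SA$ to a constant-free formula, to $\top$,
or to $\bot$. We have reached the theorem of \cite{DP06}.

\statement{$\SA^c$ Coherence}{The restriction of $G$ to $\SA^c$ is
faithful.}

\pf Let $f,g\colon A\vdash B$ be arrows of $\SA^c$ with $Gf=Gg$.
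After composing both with the same isomorphisms, we may assume that
each of $A$ and $B$ is constant-free, $\top$ or $\bot$. Read $f$ and
$g$ in the sequent $A^s,B^t$, deleting $A^s$ if $A$ is $\top$, and
$B^t$ if $B$ is $\bot$. Each remaining member is constant-free,
$\bot^s$ or $\top^t$. The sequent is therefore proper, and $f=g$.
\eop

The restriction on constants was needed only for the Connectedness
Lemma. It cannot simply be dropped: the identity and the symmetry of
$\bot\wedge\bot$ have no links, and they are different arrows (see
\cite{H12}, Introduction, Example 1).

\end{document}
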